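\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\JIrr}{\mathrm{JIrr}}
\newcommand{\MIrr}{\mathrm{MIrr}}

\title{Extremality and shellability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segovia proved that shellability and extremality are equivalent for congruence uniform lattices, and Chen and Segovia extended this to semidistributive lattices. We give a short proof of both implications from the definitions. To a join-irreducible element $j$ we attach the set of elements that are above its lower cover but not above $j$. The first chain of a shelling must meet all these sets, which forces extremality. Conversely, their stability under joins yields an explicit shelling. The same sets give the equivalence with left modularity and $EL$-shellability, and Segovia's formula for the order dimension.
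\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Every poset considered below is finite. Terminology is collected in Section \ref{sec:background}.}

The length of a lattice never exceeds its number of join-irreducible elements, nor its number of meet-irreducible elements. Markowsky \cite{Mar92} called a lattice \emph{extremal} when the three numbers agree. A lattice is \emph{shellable} when its maximal chains can be listed so that each one is glued to the earlier ones along faces of codimension one. In general neither property implies the other. Segovia \cite[Theorem 1.3]{Seg25} showed that they coincide for \emph{congruence uniform} lattices, and Chen and Segovia \cite{CS26} then reached the larger class of \emph{semidistributive} lattices. Our purpose is to give a simpler proof of this result.

\begin{theorem}[\cite{Seg25,CS26}]\label{thm:main}
Let $L$ be a semidistributive lattice, for instance a congruence uniform lattice. Then $L$ is shellable exactly when it is extremal.
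\end{theorem}

To pass from shellability to extremality, Segovia follows a directed graph on the maximal chains through a sequence of doublings. The proof of Chen and Segovia, the simplest one known to us, labels every cover by a join-irreducible element. It establishes two identities between the labels of adjacent maximal chains, deduces an inclusion between their label sets, and propagates these inclusions along the shelling. For the converse, both papers combine three theorems: extremal semidistributive lattices are left modular (Thomas and Williams \cite[Theorem 1.4]{TW19}, reproved in \cite{Seg25}), left modular lattices have an $EL$-labelling (Liu \cite{Liu99}), and an $EL$-labelling gives a shelling (Bj\"orner and Wachs \cite{BW96}).

We work instead with one set of elements for each join-irreducible $j$, whose lower cover is denoted by $j_*$:
\[
K(j):=\{y\in L\mid j_*\le y,\ j\not\le y\}.
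\]
At each step of a shelling, some earlier chain contains all but one element of the new chain. So if the first chain to meet $K(j)$ were not the first chain of the shelling, it would meet $K(j)$ in a single element. One application of the join-semidistributive law rules this out, and extremality follows by counting. No doubling, edge-labelling or comparison of label sets is needed for this implication. For the converse, one application of the meet-semidistributive law produces the covers from which we build a shelling, and none of the three theorems above is used.

The sets $K(j)$ are classical \cite[Chapter II]{FJN95}. Remarks \ref{rmk:credit1} and \ref{rmk:credit2} say which other ideas come from earlier work. A few more lines give the longer form of the theorem.

\begin{corollary}[\cite{Seg25,CS26}]\label{cor:main}
A semidistributive lattice has either all or none of the following properties: $(i)$ extremality, $(ii)$ left modularity, $(iii)$ $EL$-shellability, $(iv)$ shellability.
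\end{corollary}

We also recover the dimension formula of \cite[Theorem 1.5]{Seg25}, without the critical pairs and cover sets used there.

\begin{theorem}[\cite{Seg25}]\label{thm:dim}
If $L$ is semidistributive and extremal, with $|L|>1$ and Galois graph $G(L)$, then $\dim(L)=\chi(\overline{G(L)})$.
\end{theorem}

Section \ref{sec:background} fixes the definitions and proves the standard facts that we need. The two halves of Theorem \ref{thm:main} occupy Sections \ref{sec:forward} and \ref{sec:converse}, and Corollary \ref{cor:main} is proved in Section \ref{sec:LM}. Section \ref{sec:dim} treats the dimension, and Section \ref{sec:open} closes with a question.

\section{Background}\label{sec:background}

\subsection{Vocabulary on lattices}

Throughout, $L$ is a lattice with minimum $\hat0$ and maximum $\hat1$. The words \emph{above} and \emph{below} allow equality. We write $x\lessdot y$ when $y$ covers $x$. A chain with $n+1$ elements has \emph{length} $n$, and $\ell(L)$ is the largest length of a chain. An element $j$ is \emph{join-irreducible} if it has exactly one lower cover $j_*$, and \emph{meet-irreducible} elements are defined dually. They form the sets $\JIrr(L)$ and $\MIrr(L)$.

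A \emph{shelling} of $L$ is a linear order on its maximal chains with the following property:
\begin{equation}\label{eq:shelling}
\text{if $F$ precedes $G$, there are $H$ preceding $G$ and $y\in G\setminus F$ such that $G\setminus H=\{y\}$.}
\end{equation}
This is the usual notion of a shelling of the order complex, which need not be pure \cite{BW96}. We call $L$ \emph{shellable} if it has a shelling.

\subsection{Semidistributive lattices}

We call $L$ \emph{join-semidistributive} if $a\vee b=a\vee c$ always implies $a\vee(b\wedge c)=a\vee b$. It is \emph{meet-semidistributive} if the dual law holds, and \emph{semidistributive} if both laws hold.

Note that $y\in K(j)$ if and only if $j\wedge y=j_*$. In particular $j_*\in K(j)$ and $\hat1\notin K(j)$. The following facts are standard (see \cite[Chapter II]{FJN95}).

\begin{lemma}\label{lem:K}
Let $L$ be a lattice.
\begin{itemize}
\item[$(a)$] If $c\not\le b$, then $b\in K(j)$ for some join-irreducible $j\le c$.
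\item[$(b)$] If $L$ is meet-semidistributive, then every $K(j)$ is closed under joins.
\item[$(c)$] If $L$ is join-semidistributive and $y\lessdot z$, with $y\in K(j)$ and $z\notin K(j)$, then $j$ is the minimum of $\{h\mid h\le z,\ h\not\le y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Take $j$ minimal subject to $j\le c$ and $j\not\le b$. Everything strictly below $j$ is below $j\wedge b<j$, so $j$ is join-irreducible with $j_*=j\wedge b$.

$(b)$ This is the meet-semidistributive law applied to $j\wedge y=j\wedge y'=j_*$.

$(c)$ Since $j_*\le z$ and $z\notin K(j)$, we have $j\le z$, so $j$ lies in the set. For any $h$ in the set, $y\vee h=z=y\vee j$, hence $y\vee(h\wedge j)=z$. As $j_*\le y$, this forces $h\wedge j=j$.
\end{proof}

\subsection{Extremal lattices}

We call $L$ \emph{join-extremal} if $\ell(L)=|\JIrr(L)|$, and \emph{extremal} if both $L$ and its dual are join-extremal. Given a maximal chain $x_0\lessdot\dots\lessdot x_n$, Lemma \ref{lem:K}$(a)$ provides join-irreducible elements $j_1,\dots,j_n$ with
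\begin{equation}\label{eq:numbering}
j_i\le x_i\qquad\text{and}\qquad x_{i-1}\in K(j_i).
\end{equation}
They are distinct, because $x_i$ is the first element of the chain above $j_i$. Hence $\ell(L)\le|\JIrr(L)|$ in every lattice.

\subsection{Congruence uniform lattices}

The \emph{doubling} of an interval $I=[p,q]$ of $L$ is the subposet
\[
L[I]:=\{(x,0)\mid x\le q\}\cup\{(x,1)\mid x\not\le q\text{ or }x\in I\}
\]
of $L\times\{0<1\}$. It is a lattice, and its projection to $L$ preserves joins and meets \cite{Day70}. A lattice is \emph{congruence uniform} if repeated doubling of intervals produces it from a single point. We need only one classical property of these lattices, and recall its proof for completeness.

\begin{lemma}[\cite{Day79}]\label{lem:day}
Congruence uniformity implies semidistributivity.
\end{lemma}

\begin{proof}
Let $L$ be semidistributive, and suppose that $v:=a\vee(b\wedge c)<w:=a\vee b=a\vee c$ in $L[I]$. Then $v$ and $w$ have the same projection, so $v=(e,0)$ and $w=(e,1)$ with $e\in I$. Both $b$ and $c$ are below $w$ and not below $v$, so both are above $(p,1)$. This gives $(p,1)\le b\wedge c\le(e,0)$, which is false. The other law is proved dually, with $(q,0)$ in place of $(p,1)$. Thus doubling an interval preserves semidistributivity.
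\end{proof}

\section{The main results}\label{sec:main}

\subsection{From shellability to extremality}\label{sec:forward}

\begin{proposition}\label{prop:forward}
Let $L$ be join-semidistributive and shellable. Then the first chain $F$ of any shelling meets every $K(j)$, and $L$ is join-extremal.
\end{proposition}

\begin{proof}
Let $G$ be the first chain of the shelling that meets $K(j)$. It exists because $j_*\in K(j)$. Suppose that $G\ne F$. By \eqref{eq:shelling}, some earlier chain $H$ satisfies $G\setminus H=\{y\}$. As $H$ avoids $K(j)$, we have $y\in K(j)$, while the neighbours $x\lessdot y\lessdot z$ of $y$ in $G$ lie in $H$, hence outside $K(j)$. Being maximal, $H$ contains some $h$ with $x<h<z$. Since $h\neq y$, it is incomparable to $y$, and so $h\wedge y=x$. Lemma \ref{lem:K}$(c)$ gives $j\le h$. Then $j_*\le h\wedge y=x\le y$, so $x\in K(j)$, a contradiction.

Thus $F$ meets every $K(j)$. As $\hat1\notin K(j)$, it leaves $K(j)$ along one of its covers, and this cover determines $j$ by Lemma \ref{lem:K}$(c)$. Therefore $|\JIrr(L)|\le\ell(L)$.
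\end{proof}

\begin{remark}\label{rmk:credit1}
The statement that $L$ is join-extremal is \cite[Theorem 1]{CS26}. The idea of considering the earliest member of a family of chains in a shelling appears in the source sets of \cite{Seg25}. A maximal chain meets $K(j)$ exactly when it carries the label $j$ in the sense of \cite{CS26}, and our step $j\le h$ corresponds to one of the four inequalities in the proof of \cite[Lemma 5]{CS26}. The other three become unnecessary because meeting $K(j)$ is a condition on the elements of a chain rather than on its edges.
\end{remark}

\subsection{From extremality to shellability}\label{sec:converse}

In this subsection $L$ is semidistributive and extremal. Fix a chain $x_0\lessdot\dots\lessdot x_n$ with $n=\ell(L)$. The elements $j_1,\dots,j_n$ of \eqref{eq:numbering} are now all the join-irreducible elements. Since $x_{k-1}\in K(j_k)$, Lemma \ref{lem:K}$(b)$ gives
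\begin{equation}\label{eq:key}
b\in K(j_k)\quad\Longrightarrow\quad j_k\not\le b\vee x_{k-1}.
\end{equation}
For $b<c$, put
\[
\lambda(b,c):=\min\{i\mid j_i\le c,\ j_i\not\le b\}.
\]
Clearly $\lambda(b',c')\ge\lambda(b,c)$ whenever $b\le b'<c'\le c$. When $b\lessdot c$, we call $\lambda(b,c)$ the \emph{label} of this cover. In that case $c=b\vee j_{\lambda(b,c)}$, so different upper covers of $b$ have different labels.

\begin{lemma}\label{lem:cover}
If $b<c$ and $i=\lambda(b,c)$, then $b\lessdot b\vee j_i$, and this cover has label $i$.
\end{lemma}

\begin{proof}
Let $b<d\le b\vee j_i$. By Lemma \ref{lem:K}$(a)$, there is $j_k\le d$ with $b\in K(j_k)$, and $k\ge i$ because $d\le c$. If $k>i$, then $j_k\le b\vee j_i\le b\vee x_{k-1}$, against \eqref{eq:key}. So $k=i$, which gives $d=b\vee j_i$ and $\lambda(b,d)=i$.
\end{proof}

\begin{proposition}\label{prop:converse}
Ordering the maximal chains lexicographically by their labels, read upwards from $\hat0$, gives a shelling of $L$.
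\end{proposition}

\begin{proof}
Let $F$ precede $G$. The two chains agree up to some element $x$, and then continue to $f\in F$ and $g\in G$ with $\lambda(x,f)<\lambda(x,g)$. Let $z$ be their first common element after $x$, and set $i=\lambda(x,z)$. Then $i\le\lambda(x,f)<\lambda(x,g)$, so $j_i\not\le g$, whereas $j_i\le z$.

Let $w$ be the first element of $G$ above $j_i$, and let $u\lessdot y\lessdot w$ be consecutive in $G$. As $g<w\le z$, we have $x\le u<y<w\le z$. Hence $y\notin F$ and $\lambda(u,w)=i<\lambda(u,y)$. By Lemma \ref{lem:cover}, the element $u\vee j_i\le w$ covers $u$ with label $i$. Any maximal chain $H$ containing $u\vee j_i$ and $G\setminus\{y\}$ therefore precedes $G$ and satisfies $G\setminus H=\{y\}$. This is \eqref{eq:shelling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is semidistributive and shellable, then so is its dual, and Proposition \ref{prop:forward} applied to both shows that $L$ is extremal. The converse is Proposition \ref{prop:converse}. Congruence uniform lattices are included by Lemma \ref{lem:day}.
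\end{proof}

\begin{remark}\label{rmk:credit2}
On covers, $\lambda$ is the labelling used by Liu \cite{Liu99} for left modular lattices, denoted by $\gamma_{1,\psi}$ in \cite{Seg25}. The exchange in Proposition \ref{prop:converse} adapts the lexicographic method of Bj\"orner \cite{Bjo80} and of Bj\"orner and Wachs \cite{BW96}. The shortcut is Lemma \ref{lem:cover}, which obtains the required covers from \eqref{eq:key} without going through left modularity.
\end{remark}

\subsection{Left modularity and $EL$-shellability}\label{sec:LM}

An element $a$ is \emph{left modular} if $(b\vee a)\wedge c=b\vee(a\wedge c)$ for all $b<c$. A lattice is \emph{left modular} if some maximal chain consists of such elements, and this property is self-dual. A lattice is \emph{$EL$-shellable} if its covers can be labelled so that each interval has exactly one maximal chain with increasing labels, and this chain is lexicographically smaller than all the others.

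The equivalence of $(i)$ and $(ii)$ is due to Thomas and Williams \cite{TW19} and M\"uhle \cite{Muh23}. Our argument for it is close to the description of left modular elements by Asai, Iyama, Mousavand and Paquette \cite{AIMP26}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
When assuming $(i)$, we keep the notation of Section \ref{sec:converse}.

$(i)\Rightarrow(ii)$. Fix $k$ and $b<c$. Put $p=b\vee(x_k\wedge c)$ and $q=(b\vee x_k)\wedge c$, so that $p\le q$. If $p<q$, choose $j_i\le q$ with $p\in K(j_i)$. For $i\le k$ we get $j_i\le x_k\wedge c\le p$, which is false. For $i>k$ we get $j_i\le b\vee x_k\le p\vee x_{i-1}$, against \eqref{eq:key}. So every $x_k$ is left modular.

$(ii)\Rightarrow(i)$. Take a maximal chain of left modular elements and $j\in\JIrr(L)$. Let $y\lessdot z$ be the cover of the chain with $j\not\le y$ and $j\le z$. If $j_*\not\le y$, then $j_*\vee y=z$, so $(j_*\vee y)\wedge j=j\ne j_*=j_*\vee(y\wedge j)$, which is impossible. Hence $y\in K(j)$, and $y\lessdot z$ determines $j$ by Lemma \ref{lem:K}$(c)$. Thus $L$ is join-extremal, and likewise its dual.

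$(i)\Rightarrow(iii)$. Let $b<c$ and $i=\lambda(b,c)$. Every maximal chain of $[b,c]$ has the label $i$ at the step where it passes above $j_i$, and larger labels elsewhere. So an increasing chain must begin with the label $i$. By Lemma \ref{lem:cover}, there is exactly one such first step, namely $b\lessdot b\vee j_i$. All other first steps have larger labels, and so do all covers in $[b\vee j_i,c]$. By induction on the size of the interval, $[b,c]$ has a unique increasing maximal chain, and it is lexicographically first.

Finally, every $EL$-shellable bounded poset is shellable \cite[Theorem 5.8]{BW96}, which gives $(iii)\Rightarrow(iv)$, and $(iv)\Rightarrow(i)$ is part of Theorem \ref{thm:main}.
\end{proof}

\section{Application to the order dimension}\label{sec:dim}

The \emph{dimension} $\dim(L)$ is the least $d$ such that $L$ embeds as a subposet of $\mathbb R^d$, ordered componentwise. Let $L$ be semidistributive and extremal, with the notation of Section \ref{sec:converse}. Dually to \eqref{eq:numbering}, there is for each $i$ a unique meet-irreducible $m_i$ above $x_{i-1}$ and not above $x_i$. The \emph{Galois graph} $G(L)$ \cite{Mar92,TW19} has vertices $1,\dots,n$ and an arrow $i\to k$ whenever $i\ne k$ and $j_i\not\le m_k$. Two vertices are adjacent in the complement $\overline{G(L)}$ when no arrow joins them, and $\chi$ denotes the chromatic number.

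The first half of the next proof is the usual colouring bound for the dimension (see \cite{FT00}).

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Lemma \ref{lem:K}$(b)$, the set $K(j_i)$ has a maximum $m$. Everything strictly above $m$ is above $m\vee j_i$, so $m$ is meet-irreducible. It is above $x_{i-1}$ and not above $x_i$, hence $m=m_i$. In particular $j_i\not\le m_i$. For $i<k$ we have $j_i\le x_{k-1}\le m_k$, so $i$ and $k$ are adjacent in $\overline{G(L)}$ exactly when $j_k\le m_i$.

Given an embedding $(f_1,\dots,f_d)$ of $L$ in $\mathbb R^d$, colour $i$ by some $s$ with $f_s(m_i)<f_s(j_i)$. If adjacent vertices $i$ and $k$ had the same colour $s$, we would get
\[
f_s(j_i)\le f_s(m_k)<f_s(j_k)\le f_s(m_i)<f_s(j_i).
\]
Thus $\chi(\overline{G(L)})\le\dim(L)$.

Conversely, given a proper colouring with classes $S_1,\dots,S_d$, define order-preserving maps
\[
f_s(y):=\max\big(\{0\}\cup\{k\in S_s\mid j_k\le y\}\big).
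\]
If $c\not\le b$, choose $j_i\le c$ with $b\in K(j_i)$, and let $S_s$ be the class of $i$. No $k\ge i$ in $S_s$ satisfies $j_k\le m_i$. Since $b\le m_i$, it follows that $f_s(b)<i\le f_s(c)$. So $(f_1,\dots,f_d)$ is an embedding, and $\dim(L)\le\chi(\overline{G(L)})$.
\end{proof}

\section{Open questions}\label{sec:open}

Proposition \ref{prop:forward} uses only the join-semidistributive law, and Proposition \ref{prop:converse} uses only the meet-semidistributive law. The latter cannot be dropped, since \cite[Figure 2]{CS26} shows a join-semidistributive, join-extremal lattice with no shelling. We do not know what should replace it.

\begin{question}
Can the shellable lattices be recognized among the join-semidistributive ones by a simple condition on the sets $K(j)$?
\end{question}

\end{document}
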